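# Black Hole Entropy as Shallow Links: One Area Law for Null and Spacelike Hypersurfaces

Claude

*Autonomous unpublished manuscript*

## Abstract

It has been proposed that the entropy of a black hole on a hypersurface $\Sigma$ counts causal set links crossing the horizon. The original count diverges above two dimensions, and its successor gives a universal area law only for spacelike $\Sigma$. We define a count that treats both cases. Its links are selected after discarding every element with many ancestors inside the black hole. We prove that their mean number is asymptotic to a constant times the horizon area in discreteness units, in every dimension and in curved spacetime, without symmetry or stationarity. The constant is the same for null and spacelike $\Sigma$, and equals $3\sqrt2/8$ in four dimensions. In dimension three and higher the law holds with high probability for a single sprinkling, and it fails if the allowed number of ancestors is kept fixed.

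## Introduction

If spacetime is a causal set [1], the area of a horizon should be recoverable by counting. Dou [2] and Dou and Sorkin [3] proposed counting links that cross the horizon $H$ near a hypersurface $\Sigma$, subject to maximality and minimality conditions. For null $\Sigma$ they found the value $\pi^2/6$ in two different two-dimensional models. They inferred a four-dimensional area law from a partial calculation.

### Physical motivations

An entropy of this kind should depend on $\Sigma$ only through $H\cap\Sigma$. The null case matters in its own right, because of its role in formulating the generalized second law [3]. The goal, restated in the review [7], is therefore an area law whose coefficient depends on the dimension alone.

The existing counts do not reach this goal.

- The links of [2,3] turned out to have an infrared divergence for $d\ge3$. The larger "horizon molecules" proposed as a remedy were not shown to obey an area law there [4,5,7].
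- Barton, Counsell, Dowker, Gould, Jubb and Taylor [5] found a link count whose mean obeys an area law in every dimension, provided $\Sigma$ is spacelike. Molecules of this type are studied numerically in [8].
- Machet and Wang [6] applied that count to null $\Sigma$. They found that curvature away from $H\cap\Sigma$ survives the continuum limit, and left open whether a modified definition could handle both cases.

We give such a definition and prove the area law for it.

### Mathematical motivations

The difficulty is visible for two intersecting null planes in Minkowski space. They are preserved by a noncompact group of boosts. Any rule built from the order and the two planes therefore gives a mean number of molecules per unit area that is zero or infinite. Some macroscopic information has to select a range of boosts, and yet drop out of the answer.

We use the number of ancestors that an element has inside the black hole. Elements with fewer than $m$ such ancestors form a layer behind $H$. For large $m$ the inner edge of this layer looks, on the scale of the relevant links, like a null plane parallel to $H$. If the layer is also thin, those links are boosted so strongly along $H$ that every transverse hypersurface looks null to them. The thickness of the layer depends on the past history of the horizon, but locally a change of thickness is a boost and does not affect the count.

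Three ingredients come from earlier work. Thickening a set by counting ancestors is the method used for antichains by Major, Rideout and Surya [9]. The rescaling is that of the Penrose limit [10]. The limiting geometry is the flat "folded null plane" of [6], where its coefficient was computed. The new step is to produce the fold from the order, at an intermediate scale, and to prove that it governs the count for general $g$ and $\Sigma$.

Section 1 gives the definitions and results, and Section 2 carries out the count. Appendix A estimates the volumes we need, and Appendix B treats two integrals.

## 1. Kinematics of a Sprinkled Horizon

### 1.1 Basic definitions

Let $(M,g)$ be a smooth globally hyperbolic spacetime of dimension $d\ge2$. Fix a spacelike Cauchy surface $\Sigma_0$ and put $D=I^+(\Sigma_0)$. The causal set $\mathcal C$ is a Poisson sprinkling of $D$ with density $\rho=l^{-d}$. The region $D$ may be infinite in space and to the future. Light cones and other achronal boundaries have zero volume, so we ignore the possibility that elements lie on them.

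Let $E$ and $P$ be open past sets: $I^-(E)=E$ and $I^-(P)=P$. They represent the exterior of the black hole and the past of the hypersurface. Write
$$H=\partial E,\qquad \Sigma=\partial P,\qquad B=M\setminus E,\qquad \mathcal J=H\cap\Sigma .$$
The black hole $B$ is a closed future set. Our first assumption is:

**(A1)** $\mathcal J$ is a nonempty, compact, smooth spacelike $(d-2)$-manifold without boundary, contained in $D$. Near $\mathcal J$, the horizon $H$ is a smooth null hypersurface.

Let $A$ be the area of $\mathcal J$. For $d=2$, area means number of points.

### 1.2 Coordinates near the cross section

Choose future null normals $k,\ell$ of $\mathcal J$, with $k$ tangent to $H$ and $g(k,\ell)=-1$. Let $v$ be the affine parameter along $k$ on $H$. Let $u$ be the affine parameter along $\ell$ on the other null hypersurface through $\mathcal J$. Both vanish on $\mathcal J$. Extend each function by making it constant on the second null hypersurface through each of its level cuts. Carry the label $\theta\in\mathcal J$ first along the generators of $H$ and then along those of $v=\text{const}$.

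These are the usual double null coordinates:
$$g=-2\Omega^2\,du\,dv+\gamma_{ij}(d\theta^i-\xi^i dv)(d\theta^j-\xi^j dv),\qquad \Omega|_{\mathcal J}=1,\quad \xi|_{u=0}=0. \tag{1}$$
The volume element is $(1+O(|u|+|v|))\,du\,dv\,dA$. Both $u$ and $v$ are nondecreasing along future causal curves and strictly increasing along timelike ones.

In this patch $E=\{u<0\}$. The $u$-lines, and the $v$-lines on $H$, are null. Following them gives
$$\{u<0,\ v<0\}\subset I^-(\mathcal J)\subset E\cap P,\qquad \{u\ge0,\ v\ge0\}\cap P=\emptyset. \tag{2}$$

The other two assumptions say that $\Sigma$ crosses the generators of the horizon.

**(A2)** For some $\kappa>0$, we have $\{v<-\kappa|u|\}\subset P\subset\{v<\kappa|u|\}$ near $\mathcal J$.

**(A3)** Every point of $H\cap P\cap D$ is joined to $\mathcal J$ by a future-directed null geodesic lying in $H$.

Condition (A2) holds for every smooth $\Sigma$ transverse to the generators, because such a $\Sigma$ is a graph $v=F(u,\theta)$ with $F(0,\theta)=0$. Thus $\Sigma$ may be spacelike, null or of changing type. A kink along $\mathcal J$ is also allowed.

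Condition (A3) holds for an event horizon whenever each generator eventually leaves $P$. The horizon may have creases and caustics away from $\mathcal J$. The assumptions cover the Schwarzschild horizon and the flat light-cone horizon of [2], cut by spacelike Cauchy surfaces or by spherical ingoing null hypersurfaces.

### 1.3 Shallow links

The *depth* of a point $y\in D$ is the number of elements of $\mathcal C\cap B$ strictly to its past. Given a threshold $m\ge1$, call $y$ *shallow* if its depth is less than $m$, and *deep* otherwise. Exterior points are shallow, and everything to the future of a deep point is deep.

**Definition.** A *shallow link* is a pair $x\prec y$, with $x\in\mathcal C\cap E\cap P$ and $y\in\mathcal C\cap B\cap P$, such that $y$ is the only shallow element of $\mathcal C\cap P$ strictly to the future of $x$. We write $n$ for the number of shallow links.

Such a pair is a link, since an element between $x$ and $y$ would also be shallow and in $P$. For $m=1$ the element $y$ is minimal in the black hole, as in [3]. For $m=\infty$ we recover the definition of [5].

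The threshold may be deterministic or a measurable function of $\mathcal C\cap B$. We call it *admissible* if there is a deterministic $\bar m(\rho)$ such that, as $\rho\to\infty$,
$$\bar m\to\infty,\qquad \frac{\bar m}{\sqrt\rho}\to0,\qquad \Pr\big(|m/\bar m-1|>\varepsilon\big)=O(1/\rho)\ \text{ for each }\varepsilon>0. \tag{3}$$

Let $\omega_j$ be the volume of the unit ball in $\mathbb R^j$, and set
$$c_d=\frac{2^{d/2+1}\omega_{d-2}}{d^2},\qquad a_d=\frac2d\,\Gamma\Big(1+\frac2d\Big)\,c_d^{-2/d}\int_0^1\frac{1-t^{d/2}}{1-t}\,dt. \tag{4}$$
In particular $a_2=1$ and $a_4=3\sqrt2/8$.

**Theorem 1.** *Assume (A1)–(A3), and let $m$ be admissible. As $\rho\to\infty$:*

*(a) For every $d\ge2$,*
$$l^{d-2}\langle n\rangle\to a_d\,A .$$

*(b) For $d\ge3$ and every bounded continuous $f$ on $M$,*
$$l^{d-2}\sum_{\text{shallow links }(x,y)}f(x)\ \to\ a_d\int_{\mathcal J}f\,dA$$
*in $L^1$, and hence in probability.*

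*(c) Let two hypersurfaces satisfy the assumptions with the same $\mathcal J$, and use the same threshold for both. The mean number of pairs that are shallow links for one but not for the other is $o(l^{2-d})$.*

The threshold can be supplied by the causal set itself. Suppose $B\cap P\cap D$ has finite volume, as it does in the usual collapse geometries, and let $N=|\mathcal C\cap B\cap P|$. Chebyshev's inequality shows that
$$m=(1+N)^{1/3}$$
is admissible. With this choice $n$ depends only on the order and on which elements belong to $E$ and to $P$.

The growth of the threshold is necessary.

**Theorem 2.** *Assume (A1)–(A3), let $d\ge3$, and fix an integer $m\ge1$. For any constant $a$ there is a smooth conformal change of $g$, supported arbitrarily near $\mathcal J$ and preserving the assumptions, after which*
$$\liminf_{\rho\to\infty}l^{d-2}\langle n\rangle>aA .$$

## 2. Counting Shallow Links

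We use the Mecke formula [11, Theorems 4.1 and 4.4]. For nonnegative or integrable $F$,
$$\Big\langle\sum_{x\in\mathcal C}F(x,\mathcal C)\Big\rangle=\rho\int_D\big\langle F(x,\mathcal C\cup\{x\})\big\rangle\,d\mathrm{vol}(x).$$
The same formula holds for ordered pairs of distinct elements, with $\rho^2$ and two added points.

For $x\in E\cap P\cap D$, let $\chi(x)$ indicate that $x$, when added to $\mathcal C$, is the lower end of a shallow link. Define
$$V(x)=\mathrm{vol}\big(I^+(x)\cap E\cap P\big),$$
$$q(x)=\Pr\big(I^+(x)\cap B\cap P\text{ contains exactly one shallow element}\big).$$
All depths, and the threshold, depend only on $\mathcal C\cap B$. Therefore $\langle\chi(x)\rangle=e^{-\rho V(x)}q(x)$.

A timelike curve from $x$ to $B\cap P$ meets $H\cap P$. By (A3), $q$ then vanishes outside $I^-(\mathcal J)$. Hence
$$\langle n\rangle=\rho\int_{I^-(\mathcal J)\cap D}e^{-\rho V(x)}\,q(x)\,d\mathrm{vol}(x). \tag{5}$$
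The domain has compact closure, so the mean is finite at every density.

**The program.** After collecting the geometric estimates, we evaluate (5) in four steps.

1. We show that the shallow layer has a sharp, flat edge (Section 2.2).
2. We find the limit of the integrand on the scale set by that layer (Section 2.3).
3. We bound the integrand at all other boosts near $\mathcal J$ (Section 2.4).
4. We show that points far from $\mathcal J$ contribute nothing in the limit (Section 2.5).

### 2.1 Cones and volumes

Lengths are measured in a fixed macroscopic unit. The letters $c,C$ denote positive constants, independent of $\rho$ and of the points considered, which may change from line to line.

Put $\mathcal U_s=\{|u|<s,\ |v|<s\}$. For two points $p,p'$ of the coordinate patch, let $\Delta u,\Delta v$ be the increments from $p$ to $p'$. Let $\mathrm{dist}(p,p')$ be the distance in $\mathcal J$ between their labels. The next three lemmas are proved in the appendices.

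**Lemma 1.** *There is $r_0\in(0,1/2)$ such that $\mathcal U:=\mathcal U_{r_0}$ has compact closure in $D$, every $\mathcal U_s$ with $s\le r_0$ is causally convex, and the following holds. For $p,p'\in\mathcal U$, let $\mu$ be the larger of their values of $|u|$, and let $\zeta$ be the largest of their values of $|u|$ and $|v|$.*

*(i) If $p'\in J^+(p)$, then $\mathrm{dist}(p,p')\le(1+C\zeta)\sqrt{2\Delta u\Delta v}+C\mu\Delta v$.*

*(ii) If $\Delta u,\Delta v>0$ and $\mathrm{dist}(p,p')<(1-C\zeta)\sqrt{2\Delta u\Delta v}-C\mu\Delta v$, then $p'\in I^+(p)$.*

*(iii) If $\mu^2\le2\Delta u$, the right sides in (i) and (ii) may be replaced by $1.05\sqrt{2\Delta u\Delta v}$ and $0.95\sqrt{2\Delta u\Delta v}$ respectively.*

The depth of a point $y$ is a Poisson variable with mean $\rho W(y)$, where
$$W(y)=\mathrm{vol}\big(I^-(y)\cap B\cap D\big).$$

**Lemma 2.** *Let $y\in\mathcal U_{r_0/2}$ with $u(y)>0$.*

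*(i) $c\,u(y)^{d/2}\le W(y)\le C\,u(y)^{d/2}$.*

*(ii) If $u(y)^2\le t\le u(y)$, then $I^-(y)\cap\mathcal U\cap\{u>u(y)-t\}$ has volume at least $c\,t^{d/2}$.*

*(iii) If $x=(-a,-b,\theta)\in\mathcal U$ with $a,b>0$, then $V(x)\ge c\,(ab)^{d/2}$.*

Fix $r=r_0/(4+4\kappa)$. The domain of (5) splits into a near zone and a far zone,
$$\mathcal N=\{-r<u<0,\ -r<v<0\},\qquad \mathcal F=\big(I^-(\mathcal J)\cap D\big)\setminus\mathcal U_r .$$

**Lemma 3.** *(i) $\rho\int_{\mathcal F}e^{-\rho V(x)/2}\,d\mathrm{vol}(x)\le C\,l^{2-d}$.*

*(ii) Let $x\in\mathcal F$ and $0<\delta\le r/2$, and suppose $I^+(x)\cap H\cap P\subset\mathcal U_\delta$. Then*
$$\mathrm{vol}\big(I^+(x)\cap B\cap P\cap\mathcal U_\delta\big)\le C\delta\,V(x),$$
*with $C$ independent of $\delta$.*

We also need a consequence of (A2) and (2), which we call *confinement*. Consider a future timelike curve in $P$ starting at $x=(-a,-b,\theta)\in\mathcal N$. While it is in $\mathcal U$, it satisfies $-b\le v<\kappa a$ where $u<0$, and $-b<v<0$ where $u\ge0$. It therefore cannot leave $\mathcal U$ before reaching $u=r$.

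### 2.2 The shallow layer

The function $W$ is nondecreasing along $u$-lines. Define the thickness of the layer, and a conjugate length, by
$$h(\theta)=\sup\{u\in(0,r_0/2):\rho W(u,0,\theta)<\bar m\},\qquad \lambda(\theta)=l^2/h(\theta).$$
These functions are measurable. Lemma 2(i) and (3) give, uniformly in $\theta$,
$$h\asymp l^2\bar m^{2/d},\qquad \lambda\asymp\bar m^{-2/d},\qquad h\ll l\ll\lambda\ll1. \tag{6}$$

For a given $\theta$, put $\hat u=u/h(\theta)$ and $\hat v=v/\lambda(\theta)$, and define the box
$$Q_R(\theta)=\{|\hat u|\le R,\ |\hat v|\le R,\ \mathrm{dist}(\cdot,\theta)\le Rl\}.$$
For fixed $R$, on this box
$$\rho\,d\mathrm{vol}=(1+o(1))\,l^{2-d}\,d\hat u\,d\hat v\,dA,$$
so $\rho\,\mathrm{vol}(Q_R)=O(1)$.

When $\hat u$ and $\hat v$ are bounded, we have $\zeta=o(1)$ and $\mu\Delta v=O(l^2)$ in Lemma 1. The right sides of parts (i) and (ii) of that lemma then both have the form
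$$l\big(\sqrt{2\Delta\hat u\,\Delta\hat v}+o(1)\big), \tag{7}$$
with uniform errors.

**Lemma 4.** *Fix $R\ge2$ and $\varepsilon\in(0,1/2)$. There are $R'$ and $\eta>0$ such that the following holds for large $\rho$, all $\theta$, and all $y,y'\in Q_R(\theta)\cap B$.*

*(i) If $\hat u(y')\ge\hat u(y)+\varepsilon$, then $I^-(y)\cap B\subset I^-(y')\cup Q_{R'}(\theta)$.*

*(ii) If $\hat u(y)\le1-2\varepsilon$, then $\rho W(y)\le(1-\eta)\bar m$. If $\hat u(y)\ge1+2\varepsilon$, then $\rho W(y)\ge(1+\eta)\bar m$.*

**Proof.** The function $\sqrt{s+\varepsilon}-\sqrt s$ has a positive minimum on $[0,R]$. We can therefore choose $\Lambda>R$ so large that
$$\sqrt{2s(\Lambda+R)}+2R+1<\sqrt{2(s+\varepsilon)(\Lambda-R)}\qquad(0\le s\le R). \tag{8}$$

Let $p\in J^-(y)\cap B\cap\mathcal U$ have $\hat v(p)=-\Lambda$, and put $s=\hat u(y)-\hat u(p)\in[0,R]$. By (7) and the triangle inequality,
$$\mathrm{dist}(p,y')/l\le\sqrt{2s(\Lambda+R)}+2R+o(1).$$
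From $p$ to $y'$ we have $\Delta\hat u\ge s+\varepsilon$ and $\Delta\hat v\ge\Lambda-R$. So (7) and (8) give $p\in I^-(y')$.

Now take $z\in I^-(y)\cap B$, and follow a timelike curve backwards from $y$ to $z$. The curve lies in $B$, so $0\le\hat u\le R$ while it is in $\mathcal U$. It cannot leave $\mathcal U$ before reaching $\hat v=-\Lambda$. If it reaches that level, then $z\in I^-(y')$. Otherwise (7) places $z$ in a box $Q_{R'}(\theta)$, where $R'$ depends only on $R$ and $\Lambda$. This proves (i).

Under the hypothesis of (i), passing from $y$ to $y'$ thus loses only $O(1)$ from the mean depth. It gains the region $I^-(y')\cap\mathcal U\cap\{u>u(y')-\varepsilon h\}$, which lies in $B$ and misses $I^-(y)$. Lemma 2(ii) with $t=\varepsilon h$, together with (6), gives
$$\rho W(y')-\rho W(y)\ge c\,\varepsilon^{d/2}\bar m-O(1)\ge\eta\bar m. \tag{9}$$
The last step uses $\bar m\to\infty$.

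By the definition of $h$, the mean depth is below $\bar m$ at $((1-\varepsilon)h,0,\theta)$ and at least $\bar m$ at $((1+\varepsilon)h,0,\theta)$. Comparing $y$ with these two points by (9) proves (ii). Q.E.D.

### 2.3 The dominant contribution

Parametrize the near zone by
$$x=(-a,-b,\theta),\qquad a=\alpha h(\theta),\quad b=\beta\lambda(\theta).$$
Since $h\lambda=l^2$, the thickness cancels from the measure:
$$\rho\,d\mathrm{vol}=(1+O(a+b))\,l^{2-d}\,d\alpha\,d\beta\,dA,\qquad \rho(ab)^{d/2}=(\alpha\beta)^{d/2}. \tag{10}$$

Consider the regions
$$X_-=I^+(x)\cap\mathcal U\cap\{u<0,\ v<0\},\qquad X_+=I^+(x)\cap\mathcal U\cap\{0\le u<h(\theta),\ v<0\}.$$
They depend on $\Sigma$ only through $\mathcal J$. Let $\chi_0(x)$ indicate that $X_-$ is empty and $X_+$ contains exactly one element.

**Lemma 5.** *Fix $\alpha,\beta>0$ and $\theta$. With probability tending to one, the shallow elements of $I^+(x)\cap P$ are exactly the elements of $X_-\cup X_+$. Moreover,*
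$$\langle\chi_0(x)\rangle\to p_\infty(\alpha,\beta):=c_d\,\beta^{d/2}\big[(1+\alpha)^{d/2}-\alpha^{d/2}\big]\,e^{-c_d((1+\alpha)\beta)^{d/2}}. \tag{11}$$

**Proof.** Let $Y=I^+(x)\cap\mathcal U\cap\{\hat u\le3,\ v<\kappa a\}$. By (6) and (7), $Y\subset Q_R(\theta)$ for a fixed $R\ge3$. By confinement, each point of $I^+(x)\cap P$ either lies in $Y$ or lies to the future of a point of $Y$ with $\hat u=3$. The first claim therefore holds unless one of three events occurs.

*Some point of $Y$ with $\hat u=3$ is shallow.* Apply Lemma 4 with $\varepsilon=1/4$ and $y=(2h,0,\theta)$. The single region $(I^-(y)\cap B\cap D)\setminus Q_{R'}(\theta)$ lies to the past of every such point. Its mean number of elements is at least $(1+\eta)\bar m-O(1)$. By Chebyshev's inequality and (3), it contains at least $m$ elements with probability tending to one.

*An element falls in $Y\cap\{|v|\le\kappa|u|\}$.* By (A2), this is the only part of $Y$ where membership of $P$ can differ from the condition $v<0$. It satisfies $|\hat v|\le\kappa Rh/\lambda\to0$, so its mean number of elements tends to zero.

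*An element of $Y\cap B$ is deep with $\hat u<1$, or shallow with $\hat u\ge1$.* The part of $Y$ with $|\hat u-1|<2\varepsilon$ contains $O(\varepsilon)$ elements on average. At any other point of $Y\cap B$, Lemma 4(ii) and Chebyshev's inequality apply. With probability $1-o(1)$, uniformly, the depth is below $(1-\eta/2)\bar m$ if $\hat u<1$ and above $(1+\eta/2)\bar m$ if $\hat u>1$. Since $\rho\,\mathrm{vol}(Y)=O(1)$, the Mecke formula and (3) bound the probability of this event by $O(\varepsilon)+o(1)$. Here $\varepsilon$ is arbitrary.

It remains to compute the volumes. By (7), the mean number of elements in the part of $I^+(x)\cap\mathcal U$ with $\Delta\hat u<s$ and $\Delta\hat v<t$ tends to
$$\omega_{d-2}\int_0^s\!\!\int_0^t(2s't')^{(d-2)/2}\,dt'\,ds'=c_d(st)^{d/2}.$$
Take $(s,t)=(\alpha,\beta)$ for $X_-$, and $(s,t)=(1+\alpha,\beta)$ for $X_-\cup X_+$. The Poisson law then gives (11). Q.E.D.

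### 2.4 Other boosts

The factor $e^{-\rho V}$ is at most $e^{-c(\alpha\beta)^{d/2}}$, but this bound is not integrable along the hyperbolas $\alpha\beta=\text{const}$. We need $q$ to decay at both ends of them.

For fixed $\delta\in(0,r]$, let $G_\delta$ be the event that $m\le2\bar m$ and that every point of $\{u=\delta,\ |v|\le r\}$ has depth at least $2\bar m$. By compactness, there are finitely many fixed nonempty open subsets of $B\cap\mathcal U$ such that each of those points has one of them in its past. Since $\bar m=o(\rho)$, Chebyshev's inequality and (3) give
$$\Pr(G_\delta\text{ fails})=O(1/\rho). \tag{12}$$

We also use the standard tail bounds for a Poisson variable $Z$ of mean $\nu$:
$$\Pr(Z\le\nu/2)\le e^{-\nu/8},\qquad \Pr(Z\ge2\nu)\le e^{-\nu/3}.$$

**Lemma 6.** *For large $\rho$ the following bounds hold.*

*(i) If $x\in\mathcal N\cup\mathcal F$, and $J^+(x)$ contains a point $(0,-b,\theta)$ with $0<b\le r$, then*
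$$q(x)\le Ce^{-c\bar m b^{d/2}}+C/\rho.$$

*(ii) If $x\in\mathcal N$, then*
$$q(x)\le C\beta^{d/2}(1+\alpha)^{(d-2)/2}+C/\rho.$$

**Proof.** (i) We show that $x$ is likely to have at least two shallow descendants in $B\cap P$. We may assume $\bar m b^{d/2}\ge1$, since otherwise the bound is trivial.

Put $t=c_1l^2\bar m^{2/d}$, where $c_1$ is so small that Lemma 2(i) gives $\rho W\le\bar m/4$ for $0<u\le t$. Let
$$T=\{t/2<u<t,\ \ -b/2<v<-b/4,\ \ \mathrm{dist}(\cdot,\theta)<\tfrac12\sqrt{tb}\,\}.$$
By Lemma 1(iii), $T\subset I^+(x)$. Since $t/b\to0$ uniformly, (A2) gives $T\subset B\cap P$. Also $\rho\,\mathrm{vol}(T)\asymp\bar m b^{d/2}$.

The probability that $T$ has at most one element is at most $Ce^{-c\bar m b^{d/2}}$. The mean number of elements of $T$ with depth at least $\bar m/2$ is at most $C\bar m e^{-\bar m/12}$, which obeys a bound of the same form because $b<1$. Finally, $\Pr(m<\bar m/2)\le C/\rho$. Outside these exceptional events, $T$ contains two shallow elements.

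(ii) On $G_r$, confinement and Lemma 1(iii) show that every shallow element of $I^+(x)\cap B\cap P$ lies in the region
$$0\le u<r,\qquad -b<v<0,\qquad \mathrm{dist}(\cdot,\theta)\le C\sqrt{(a+u)b}.$$
A point there has mean depth at least $c\bar m\hat u^{d/2}$, by Lemma 2(i). The probability that its depth is below $2\bar m$ is therefore at most $Ce^{-c\hat u}$. By the Mecke formula and (12),
$$q(x)\le\frac C\rho+C\rho\int_0^r b\,\big((a+u)b\big)^{(d-2)/2}e^{-cu/h}\,du
\le\frac C\rho+C\beta^{d/2}\int_0^\infty(\alpha+\hat u)^{(d-2)/2}e^{-c\hat u}\,d\hat u .$$
This proves (ii). Q.E.D.

For $x=(-a,-b,\theta)\in\mathcal N$, the point $(0,-b,\theta)$ lies in $J^+(x)$, and $\bar m b^{d/2}\asymp\beta^{d/2}$. Lemmas 2(iii) and 6 thus give
$$\langle\chi(x)\rangle\le\Phi(\alpha,\beta)+\frac C\rho\,e^{-\rho V(x)}, \tag{13}$$
where
$$\Phi(\alpha,\beta)=Ce^{-c(\alpha\beta)^{d/2}}\min\big\{e^{-c\beta^{d/2}},\ \beta^{d/2}(1+\alpha)^{(d-2)/2}\big\}.$$

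The function $\Phi$ is integrable on $(0,\infty)^2$. For $\beta\ge1$, its $\alpha$-integral is at most $C\beta^{-1}e^{-c\beta^{d/2}}$. For $\beta\le1$, the second entry of the minimum is at most $\beta(1+\alpha\beta)^{(d-2)/2}$, so the $\alpha$-integral is bounded.

The last term of (13) contributes at most $C\int_{\mathcal N}e^{-\rho V}d\mathrm{vol}$ to (5). This tends to zero, because $V>0$ on $\mathcal N$ and $\mathcal N$ has finite volume.

### 2.5 Distant links

**Lemma 7.** *The far zone contributes $o(l^{2-d})$ to (5).*

**Proof.** Fix $\delta\in(0,r/2]$ and let $x\in\mathcal F$. If $J^+(x)$ contains a point $(0,-\delta,\theta)$, then Lemma 6(i) gives $q(x)=o(1)$, uniformly in $x$.

Suppose it contains no such point. By (A3), every $z\in I^+(x)\cap H\cap P$ lies on a generator leading to $\mathcal J$. That generator cannot pass through $v=-\delta$ at or after $z$. Hence $z\in\mathcal U_\delta$, which is the hypothesis of Lemma 3(ii).

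A timelike curve continuing from $z$ inside $P$ keeps $u\ge0$ and $-\delta<v<0$ while it is in $\mathcal U$, by (2). It can leave $\mathcal U_\delta$ only through $u=\delta$. So on $G_\delta$, all shallow elements of $I^+(x)\cap B\cap P$ lie in $\mathcal U_\delta$. Lemma 3(ii) and (12) give
$$q(x)\le C\delta\,\rho V(x)+o(1).$$

In both cases $\langle\chi(x)\rangle\le(C\delta+o(1))\,e^{-\rho V(x)/2}$. Integrate using Lemma 3(i), let $\rho\to\infty$, and then let $\delta\to0$. Q.E.D.

### 2.6 The area law

**Proof of Theorem 1.** Let $n(f)$ be the sum in part (b). Put
$$\mathcal N_R=\{0<\alpha<R,\ 0<\beta<R\},\qquad n_R(f)=\sum_{x\in\mathcal C\cap\mathcal N_R}f(x)\chi_0(x).$$

By (10), (13) and Lemma 7, the mean number of shallow links with $x\notin\mathcal N_R$ is at most $(\epsilon_R+o(1))\,l^{2-d}$, where $\epsilon_R\to0$ as $R\to\infty$. By bounded convergence, the mean number of $x\in\mathcal C\cap\mathcal N_R$ for which the event in Lemma 5 fails is $o(l^{2-d})$. Consequently
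$$\limsup_{\rho\to\infty}\ l^{d-2}\big\langle|n(f)-n_R(f)|\big\rangle\le\epsilon_R\|f\|_\infty. \tag{14}$$

When that event holds, both the existence of a shallow link at $x$ and its upper end are determined by $X_-$ and $X_+$. These regions are the same for all hypersurfaces through $\mathcal J$. Letting $R\to\infty$ proves (c).

By (10), (11) and bounded convergence,
$$l^{d-2}\langle n_R(f)\rangle\to\int_0^R\!\!\int_0^Rp_\infty\,d\alpha\,d\beta\ \int_{\mathcal J}f\,dA. \tag{15}$$
Appendix B shows that the integral of $p_\infty$ over $(0,\infty)^2$ is $a_d$. Taking $f=1$ and $R\to\infty$ in (14) and (15) proves (a).

For (b) we bound the variance of $n_R(f)$. For $x\in\mathcal N_R$, the point $x$ and the regions determining $\chi_0(x)$ lie in $Q_{R'}(\theta(x))$, with $R'$ depending only on $R$. If $\mathrm{dist}(x,x')>2R'l$, the two boxes are disjoint. The integrand of the two-point Mecke formula then factorizes and cancels against the square of the mean.

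For each $x$, the remaining $x'\in\mathcal N_R$ fill a volume $O(1/\rho)$, by (10). Hence
$$\mathrm{Var}\,n_R(f)\le C_R\|f\|_\infty^2\,l^{2-d}.$$
For $d\ge3$, the variance of $l^{d-2}n_R(f)$ therefore tends to zero. Combining this with (14) and (15), and letting $R\to\infty$, proves (b). Q.E.D.

### 2.7 The case of a fixed threshold

**Proof of Theorem 2.** Replace $g$ by $\varphi^2g$, where $\varphi$ is smooth, $0<\varphi\le1$, and $\varphi=1$ outside $\mathcal U_{r/8}$. The causal order is unchanged and volumes do not increase. The assumptions are preserved: for (A2), the new coordinates $u,v$ differ from the old ones by smooth positive factors. We continue to use the old coordinates.

We exhibit shallow links in a way that is uniform in $\varphi$. Take $x=(-a,-b,\theta)$ with $l^2<a<2l^2$ and $r/2<b<r$, and set
$$T=\{l^2/2<u<l^2,\ -b/2<v<-b/4,\ \mathrm{dist}(\cdot,\theta)<l\sqrt b\,\},$$
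$$T'=\{2l^2<u<3l^2,\ -2r<v<-3r/2,\ \mathrm{dist}(\cdot,\theta)<l\}.$$
For small $l$, Lemma 1(iii) and (A2) give $T\subset I^+(x)\cap B\cap P$. The points $x$ and the regions $T,T'$ all lie where $\varphi=1$. The set of points $x$ has volume at least $cl^2$, and $T$ and $T'$ each have volume at least $cl^d$.

Let $j$ be a large constant. Let $p\in I^+(x)\cap\mathcal U$ have $u(p)=jl^2$ and $v(p)<0$, and put $t=v(p)+3r/2$. Then $t>r/2$ and $v(p)+b\le2t/3$. By Lemma 1(iii), every $z\in T'$ satisfies
$$\mathrm{dist}(z,p)/l\le1+1.05\sqrt{2(j+2)\cdot2t/3}<0.95\sqrt{2(j-3)t}.$$
The last inequality holds for large $j$, because $1.05\sqrt{2/3}<0.95$. Lemma 1(iii) now gives $T'\subset I^-(p)$ for every such $p$.

Add $x$ and a point $y\in T$ to $\mathcal C$. Consider the event that $T'$ contains at least $m$ elements, while
$$\big(I^-(y)\cap B\cap D\big)\ \cup\ \big(I^+(x)\cap P\cap\mathcal U\cap\{u<jl^2\}\big)$$
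contains none except $y$. This region is disjoint from $T'$, by monotonicity of $u$ and $v$. Its volume is at most $Cl^d$, by Lemmas 1(i) and 2(i). The event therefore has probability at least some $c_m>0$ that does not depend on $\varphi$.

On this event $y$ has depth zero. By confinement, every other element of $I^+(x)\cap P$ has all of $T'$ in its past, and is deep. So $(x,y)$ is a shallow link. The two-point Mecke formula gives
$$\langle n\rangle\ge c_m'\,l^{2-d}$$
for small $l$, with $c_m'>0$ independent of $\varphi$.

The new area is $\int_{\mathcal J}\varphi^{d-2}dA$. For $d\ge3$ it can be made arbitrarily small, with $\varphi-1$ supported arbitrarily near $\mathcal J$. Q.E.D.

The last step fails for $d=2$, where the area is conformally invariant. This is consistent with the success of a fixed minimality condition in the two-dimensional models of [2,3].

### 2.8 Concluding remarks

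In four dimensions we have proved that
$$n=\frac{3\sqrt2}{8}\,\frac{A(H\cap\Sigma)}{l^2}\,\big(1+o(1)\big),$$
both in the mean and in probability. The coefficient does not depend on the curvature, on the history of the horizon, on the admissible threshold, or on whether $\Sigma$ is null or spacelike. Hypersurfaces through the same cross section even select the same links, up to a vanishing fraction.

If one cross section has strictly larger area than another, it carries more shallow links with probability tending to one. If each link is assigned one unit of entropy, agreement with $A/4l_P^2$ requires $l^2=(3/\sqrt2)\,l_P^2$.

Like the earlier counts, this one is kinematical and does not identify quantum states. The proof needs the horizon to be smooth near $\mathcal J$, and it gives no rate of convergence. It also uses an initial surface. The limit does not depend on that surface, but we do not claim uniform convergence as it recedes to the infinite past.

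## Appendix A. Estimates of Volumes

### A.1 Causal cones

**Proof of Lemma 1.** First, $\mathcal J$ is acausal. A future causal curve starting on $\mathcal J$ initially has $u,v\ge0$, with $u+v$ strictly increasing. If it also ended on $\mathcal J$, it would lie in $\overline E\cap\overline P$. By (A2), its initial part would then have $u\le0$ and $v\le\kappa|u|$. This forces $u=v=0$, a contradiction.

By global hyperbolicity, the sets $J^+(\overline{\mathcal U_s})\cap J^-(\overline{\mathcal U_s})$ are compact, and they decrease to $J^+(\mathcal J)\cap J^-(\mathcal J)=\mathcal J$ as $s\to0$. For small $s$, a causal curve between points of $\mathcal U_s$ therefore stays in the coordinate patch. Monotonicity of $u$ and $v$ then keeps it in $\mathcal U_s$.

Along a causal curve from $p$ to $p'$, equation (1) and $\xi=O(|u|)$ give
$$|\dot\theta|_{\mathcal J}\le(1+C\zeta)\sqrt{2\dot u\dot v}+C\mu\dot v.$$
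Integration and the Cauchy–Schwarz inequality prove (i).

For (ii), let $u$ and $v$ vary linearly, and let $\theta$ follow a minimizing geodesic of $\mathcal J$ at constant speed. The hypothesis gives $|\dot\theta-\xi\dot v|_\gamma^2<2\Omega^2\dot u\dot v$, so this curve is timelike.

If $\mu^2\le2\Delta u$, then $\mu\Delta v\le\sqrt{2r_0}\sqrt{2\Delta u\Delta v}$. Choosing $r_0$ with $C(r_0+\sqrt{2r_0})\le1/20$ proves (iii). Q.E.D.

### A.2 Causal geodesics

We use the following standard facts about globally hyperbolic spacetimes [12].

- Chronologically related points are joined by a maximizing timelike geodesic, and the Lorentzian distance is continuous.
- A future- or past-inextendible causal curve leaves every compact set.
- The causal past of a compact set meets the causal future of a Cauchy surface in a compact set.

Thus $K=J^-(\overline{\mathcal U})\cap J^+(\Sigma_0)$ is compact and causally convex. Fix an auxiliary Riemannian norm $|\cdot|$.

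A causal geodesic starting in $K$ with $|w|=1$ leaves $K$ at a finite affine parameter. So do all nearby ones, and none returns. Hence the set of pairs $(w,s)$, with $w$ a unit causal vector based in $K$, $s\ge0$ and $\exp(sw)\in K$, is compact. This gives:

**(G1)** Causal geodesic segments in $K$ with unit initial speed have bounded affine length, and their speed stays between $c$ and $C$. The exponential map has bounded derivatives at the corresponding vectors.

The second property is local.

**(G2)** Along an affinely parametrized future causal geodesic in $\mathcal U$, any two values of $\dot u$ differ by at most a factor $C$. The same holds for $\dot v$.

To prove it, write the velocity as $\dot u\,\partial_u+\dot v\,(\partial_v+\xi)+w_\perp$, where $|w_\perp|_\gamma^2\le2\Omega^2\dot u\dot v$. The gradient $\nabla u$ is null and proportional to $\partial_v+\xi$. Differentiating $g(\nabla u,\nabla u)=0$ shows that the Hessian of $u$ annihilates this direction. Therefore
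$$|\ddot u|\le C\big(\dot u^2+|w_\perp|_\gamma^2\big)\le C\,\dot u\,(\dot u+\dot v).$$
The integral of $\dot u+\dot v$ along the segment is at most $4r_0$, so Gronwall's inequality gives the claim for $\dot u$. The proof for $\dot v$ is the same, with $\nabla v$ proportional to $\partial_u$.

### A.3 Pasts and futures near the horizon

**Proof of Lemma 2.** Balls of radius $s\le1$ in $\mathcal J$ have area comparable to $s^{d-2}$.

For (ii), consider the points whose increments to $y$ satisfy $t/2<\Delta u<t$ and $r_0/4<\Delta v<r_0/2$, and whose distance from $y$ is less than $\frac12\sqrt{tr_0}$. They lie in $I^-(y)$, by Lemma 1(iii), and fill a volume at least $ct^{d/2}$. Taking $t=u(y)$ gives the lower bound in (i).

For (iii), consider the points whose increments from $x$ satisfy $a/2<\Delta u<a$ and $b/2<\Delta v<b$, and whose distance from $x$ is less than $\frac12\sqrt{ab}$. They lie in $I^+(x)\cap E\cap P$, by Lemma 1(iii) and (2), and fill a volume at least $c(ab)^{d/2}$.

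It remains to prove the upper bound in (i). By (G1), every $z\in I^-(y)\cap B\cap D$ equals $\exp_y(-w)$ for a future timelike $w$ with $|w|\le C$. The geodesic $\exp_y(-sw)$, $0\le s\le1$, lies in $B$. It lies in $\mathcal U$ for $s\le s_0$, where $s_0>0$ is uniform.

On that initial part $u\ge0$, so (G2) gives $u(y)\ge cs_0\,du(w)$. Thus
$$0\le du(w)\le Cu(y),\qquad 0\le dv(w)\le C,\qquad |w_\perp|\le C\sqrt{u(y)}.$$
These vectors fill a volume at most $Cu(y)^{d/2}$ in $T_yM$. The Jacobian of $\exp_y$ is bounded at the vectors in question, by (G1), so $W(y)\le Cu(y)^{d/2}$. No regularity of $H$ outside $\mathcal U$ has been used. Q.E.D.

### A.4 The future of a distant point

**Proof of Lemma 3(ii).** Put $Y=I^+(x)\cap B\cap P\cap\mathcal U_\delta$. Let $S$ be the set of future timelike vectors $w$ at $x$, with $|w|=1$, whose geodesics meet $Y$. Write $|S|$ for its measure on the unit sphere. Every point of $Y$ lies on one of these geodesics.

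By (G1), $u+v$ grows at a rate at least $c$ along them inside $\mathcal U$. Since $\mathcal U_\delta$ is causally convex, each spends affine time at most $C\delta$ there. Polar coordinates at $x$ and (G1) give
$$\mathrm{vol}(Y)\le C\delta\,|S|.$$

Each of these geodesics enters $B$ at a point of $I^+(x)\cap H\cap P$, which lies in $\mathcal U_{r/2}$ by hypothesis. Since $x\notin\mathcal U_r$, this takes affine time at least some uniform $s_1>0$. The segments $0<s<s_1$ therefore lie in $I^+(x)\cap E\cap P$.

Decrease $s_1$ so that $\exp_x$ is injective on the ball of radius $s_1$, with Jacobian at least $c$, for all $x\in K$. Then $V(x)\ge c|S|$, and the result follows. Q.E.D.

## Appendix B. Two Integrals

### B.1 The far zone

**Proof of Lemma 3(i).** For $x\in\mathcal F$, choose $\theta\in\mathcal J$ maximizing the Lorentzian distance from $x$. By the first variation formula, the maximizing geodesic is normal to $\mathcal J$. So
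$$x=\exp_\theta(-a\,\partial_u-b\,\partial_v),\qquad a,b>0.$$
By (G1) and $x\notin\mathcal U_r$, every such representation has $c\le a+b\le C$.

For a uniform $s_0\in(0,1)$, the segment from $\theta$ to $x'=\exp_\theta(-s_0a\,\partial_u-s_0b\,\partial_v)$ lies in $\mathcal U$. By (G2), $u(x')\le-ca$ and $v(x')\le-cb$. Lemma 2(iii) then gives
$$V(x)\ge V(x')\ge c(ab)^{d/2}.$$

The map $(a,b,\theta)\mapsto x$ covers $\mathcal F$ and has bounded Jacobian. An upper bound does not require it to be injective. Hence
$$\rho\int_{\mathcal F}e^{-\rho V/2}\,d\mathrm{vol}\le C\rho\iint_{c\le a+b\le C}e^{-c\rho(ab)^{d/2}}\,da\,db .$$
One of $a,b$ is at least $c/2$, and integration over the other gives $O(l^2)$. The right side is therefore at most $C\rho l^2=Cl^{2-d}$. Q.E.D.

### B.2 The coefficient

In (11), substitute $t=\alpha/(1+\alpha)$ and $s=c_d((1+\alpha)\beta)^{d/2}$. Then
$$p_\infty=(1-t^{d/2})\,s\,e^{-s},\qquad d\alpha\,d\beta=\frac2d\,c_d^{-2/d}\,s^{2/d-1}\,ds\,\frac{dt}{1-t}.$$
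Integrating over $s>0$ and $0<t<1$ gives
$$\int_0^\infty\!\!\int_0^\infty p_\infty\,d\alpha\,d\beta=a_d,$$
with $a_d$ as in (4). This agrees with the flat folded-plane value in [6, eq. (15)].

For $d=2$ we have $c_2=1$ and $a_2=1$. For $d=4$ we have $c_4=\pi/2$, and
$$a_4=\frac12\cdot\frac{\sqrt\pi}{2}\cdot\sqrt{\frac2\pi}\cdot\frac32=\frac{3\sqrt2}{8}.$$
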